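\documentclass[reprint,amsmath,amssymb,aps,prx,floatfix]{revtex4-2}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A fibre buffer for packet-switched quantum networks with four modulator passes for any number of storage times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A buffer in a packet-switched quantum network must offer many storage times while exposing the payload to little loss. Recirculating fibre buffers pay a switching loss on every cycle, and switched delay networks need either a growing number of modulator passes or polynomially many modulators. Here we show theoretically that interference removes this trade-off. Passive couplers spread the payload over many time slots, the front of the train is moved to its back, and a second passive circuit recombines it exactly in the requested slot. Four modulator passes and fewer than $7\lceil\log_2N\rceil$ phase modulators then give every delay from $0$ to $N-1$ slots. A four-pass circuit that keeps the payload in one slot needs at least $N^{1/3}-1$ modulators. For exact operation without recirculation, we prove that the optimal number of modulators is $\Theta(N)$ with two passes, $\Theta(\sqrt N)$ with three, and $\Theta(\log N)$ with any fixed number from four upwards. If the longest delay is at most about twice the shortest, two passes and three modulators give arbitrarily many storage times. The design uses only fibres, balanced couplers and $0/\pi$ phase shifts, and it applies to arbitrary payload states.
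\end{abstract}

\maketitle

\section*{Introduction}

Quantum networks are expected to connect many users through shared telecom fibre \cite{Kimble,Wehner}. Packet switching is one way to organise this sharing: a classical header tells each node how to handle a payload of quantum states \cite{DiAdamo}. When two packets compete for a link, one of them has to wait. Its states cannot be copied or amplified, so every component met during the wait lowers the probability of delivery.

The standard all-optical buffer is a loop closed by a switch \cite{Pittman,ChengS}. Spegel-Lexne \emph{et al.} recently built one entirely in fibre, around a polarisation-insensitive poled-fibre modulator \cite{Source}. It stores polarisation qubits for up to 47~$\mu$s, in steps of about 6~$\mu$s selected by the header, and loses 2.5~dB per step. Compagnini \emph{et al.} reached 0.24~dB per step of 1.03~$\mu$s using cross-phase modulation \cite{Compagnini}. In both devices the worst-case switching loss is proportional to the number $N$ of available storage times.

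Delay lines of several lengths scale better \cite{Arnold,ChengJ}. A binary chain needs $\lceil\log_2N\rceil+1$ switch passes \cite{Gimeno}, and a polarisation-preserving double-pass version has just been proposed \cite{Hegazy}. A chain of $p$ multiport switches needs only $p$ passes, but uses of order $pN^{1/(p-1)}$ modulators \cite{Bartolucci}. All these designs send the payload along one sequence of delay lines, so they offer no more delays than there are sequences. Frequency shifting followed by dispersion is not limited in this way \cite{vanHowe,Sharping}. It does, however, require wavelength conversion or a phase ramp across each pulse, and the dispersive distortion must be controlled.

Here we construct an exact, distortion-free buffer whose number of modulator passes does not depend on $N$. It needs only logarithmically many modulators, each holding a constant phase while a payload crosses it. At a fixed number of passes this is an exponential saving over switched delay networks. We also prove that the logarithmic count is optimal in order, and that four passes are the fewest with which it can be reached. The work is theoretical, and all performance figures for the new design are calculated from published component losses.

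\section*{Results}

\subsection*{Buffering with a limited number of passes}

We divide time into slots, each long enough to contain the payload and one modulator transition. The payload enters in slot 0, and all other inputs are vacuum. Components act identically on all internal modes of the payload, such as polarisation and position within the slot. The field on $m$ parallel fibres, which we call rails, is then a series
\begin{equation}
x(z)=\sum_{t\ge0}x_tz^t,\qquad x_t\in\mathbb C^m,
\end{equation}
with $\|x\|^2=\sum_t\|x_t\|^2$. Multiplication by $z$ is a delay of one slot, and the input field is 1. A fixed transit time common to all paths is not counted.

A \emph{passive section} multiplies the field by a matrix series $G(z)=\sum_{j\ge0}g_jz^j$ with $\|Gx\|\le\|x\|$. It may contain any couplers, delays and resonators. A \emph{modulator} multiplies the amplitude on one rail by a phase that can be chosen in each slot. A buffer with $p$ passes is a product
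\begin{equation}
G_pK_pG_{p-1}\cdots G_1K_1G_0 ,
\label{eq:model}
\end{equation}
with one input rail and one output rail. The layer $K_i$ has $M_i$ modulators on distinct rails, and any number of other rails may bypass them. The total number of modulators is $M=\sum_iM_i$. This describes every circuit that has no feedback through a modulator and at most $p$ modulators on a path: one groups its components by the largest number of modulators that precede them.

The buffer \emph{realises} the storage time $T$ if, with ideal components, some drive gives the output $z^T$. A constant output phase plays no role and is omitted. The buffer \emph{covers} the window $[T_0,T_1]$ if it realises every integer in it. We assume $T_1>T_0$ and write
\begin{equation}
N=T_1-T_0+1,\qquad R=\frac{T_1+1}{T_0+1}.
\end{equation}
We call the buffer a \emph{routing buffer} if, for each $T$, the field at every layer occupies a single slot. Binary and multiport chains are routing buffers. Their cost is set by the number of storage times $N$. We will see that with interference the modulator cost is set by the ratio $R$.

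\subsection*{Passive lattice and switches}

The first component is a ladder of balanced couplers and unequal delays. Let
\begin{equation}
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
D_j(z)=\begin{pmatrix}1&0\\0&z^{2^j}\end{pmatrix},
\end{equation}
and let $e_0,e_1$ denote the two rails. For $L=2^k$ the encoder is
\begin{equation}
E(z)=D_{k-1}H\cdots D_1HD_0He_0 .
\end{equation}
This is the known generator of Golay--Rudin--Shapiro sequences \cite{Golay,Rudin,Budisin}, and such ladders have been used in coherent optical code-division multiplexing \cite{Marhic}.

A path that takes rail $t_j\in\{0,1\}$ in stage $j$ has delay $t=\sum_jt_j2^j$. Each slot $0\le t<L$ is therefore reached by exactly one path, and
\begin{equation}
E(z)=\frac1{\sqrt L}\sum_{t=0}^{L-1}s(t)\,z^t\,e_{r(t)},
\label{eq:flat}
\end{equation}
with sign $s(t)=(-1)^{t_0t_1+\dots+t_{k-2}t_{k-1}}$ and rail $r(t)=t_{k-1}$. For $k=0$ we set $E=e_0$. We call the $L$ terms \emph{fragments}. Each carries the whole payload with amplitude $\pm L^{-1/2}$.

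The decoder is the same ladder in reverse order, with transfer function $E(z)^\top$. Since $D_j(z)D_j(1/z)$ and $H^2$ are both the identity,
\begin{equation}
E(z)^\top E(1/z)=1 .
\label{eq:match}
\end{equation}

The second component is the generalised Mach--Zehnder switch \cite{Bartolucci}. Label $q=2^a$ rails by strings of $a$ bits. The transformation $H^{\otimes a}$ consists of $a$ layers of couplers. Between two copies of it, apply the factor $\sigma(-1)^{b\cdot y}$ to rail $y$, where $\sigma=\pm1$ and $b$ is a bit string. Because $H^{\otimes a}e_x=q^{-1/2}\sum_y(-1)^{x\cdot y}e_y$, the result is
\begin{equation}
e_x\longmapsto\sigma\,e_{x\oplus b}.
\label{eq:switch}
\end{equation}
One pass thus sends any chosen input to any chosen output with either sign. The switch uses $q$ modulators, or $q-1$ if $\sigma=1$ always, since rail $y=0$ is then never driven.

\subsection*{Interferometric buffer}

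A uniform train on slots $0,\dots,L-1$ can be shifted by $d\le L$ slots without delaying any fragment by $d$. It suffices to delay the first $d$ fragments by $L$ and leave the others alone. The train then fills slots $d,\dots,d+L-1$. Its signs and rails are in the wrong order, but the switches can correct both. One fixed delay line therefore provides $L+1$ different shifts.

\begin{theorem}\label{th:unit}
Let $L=2^k$ and $q=2^a$, with $k\ge0$ and $a\ge1$. Using only the phases $0$ and $\pi$, the window $[L-1,\,qL-1]$ can be covered with either
\begin{enumerate}
\item[(i)] $a+1$ passes, $a+2$ modulators and $2k+2a+2$ couplers on each path, or
\item[(ii)] two passes, $2q-1$ modulators and $2k+4a$ couplers on each path.
\end{enumerate}
\end{theorem}

\begin{proof}
Place a coarse delay stage between the encoder and the decoder. In case (i) it is a chain of $a+1$ two-port switches, separated by delays $L,2L,\dots,2^{a-1}L$ on rail 1. In case (ii) it is a pair of $q$-port switches joined by delays $0,L,\dots,(q-1)L$, with the encoder and decoder each attached to two outer ports. Only the last switch has sign control. This gives the stated counts.

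By Eq.~\eqref{eq:switch}, the stage can take a fragment from either encoder rail, delay it by $cL$ for any $0\le c<q$, and deliver it to either decoder rail with either sign. The fragments occupy different slots modulo $L$, and every delay in the stage is a multiple of $L$. No two fragments reach a switch in the same slot, so these choices can be made independently for each fragment.

Fix $T$ in the window. For $0\le t<L$ we have $0\le T-t<qL$, so there are unique integers $c$ and $u$ with
\begin{equation}
T-t=cL+u,\qquad 0\le c<q,\quad 0\le u<L .
\label{eq:rule}
\end{equation}
Delay fragment $t$ by $cL$, deliver it to rail $r(u)$, and multiply it by $s(t)s(u)$. It arrives in slot $T-u$. The map $t\mapsto u$ is a permutation of $\{0,\dots,L-1\}$, so the decoder receives
\begin{equation}
\frac1{\sqrt L}\sum_{u=0}^{L-1}s(u)\,z^{T-u}e_{r(u)}=z^TE(1/z).
\end{equation}
By Eq.~\eqref{eq:match} its output is $z^T$.
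\end{proof}

For example, take $L=4$, $q=2$ and $T=5$. The encoder produces $\frac12(1+z,\;z^2-z^3)$. Fragments 0 and 1 take the long line, and the decoder receives $\frac12(z^4+z^5,\;z^3-z^2)$. Its output is $\frac14z^4[(1+z)^2-(1-z)^2]=z^5$.

For $q=2$ the two cases coincide. They give a unit $U_k$ that covers $[2^k-1,\,2^{k+1}-1]$ with two passes and three modulators, however large $k$ is. Placing such units in parallel removes the restriction on the shortest delay.

\begin{theorem}\label{th:four}
Every window $[T_0,T_1]$ can be covered with four passes and fewer than $7n$ modulators, where
\begin{equation}
n=\lceil\log_2(T_1+1)\rceil-\lfloor\log_2(T_0+1)\rfloor .
\end{equation}
Thus $n<\log_2R+2$, and $n=\lceil\log_2N\rceil$ if $T_0=0$. A payload stored for $T$ slots crosses at most $2\log_2(T+1)+4\lceil\log_2n\rceil+4$ couplers.
\end{theorem}

\begin{proof}
The $n$ consecutive units starting at $k=\lfloor\log_2(T_0+1)\rfloor$ together cover the window. Put them in parallel between two switches with $Q=2^{\lceil\log_2n\rceil}<2n$ ports. Set both switches to a unit $U_k$ that realises $T$. There are $1+2+1$ passes and $3n+2(Q-1)<7n$ modulators. The payload crosses $2k+4+4\log_2Q$ couplers, and $2^k\le T+1$.
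\end{proof}

Component loss does not spoil the interference if it is balanced. Let $\ell_m$, $\ell_c$ and $\ell_f$ be the losses in dB of a modulator, a coupler and one slot of fibre. Pad the undriven rail of each switch to the loss $\ell_m$. All paths through the selected unit cross the same number $p$ of modulator layers and the same number $C$ of couplers. Fibre attenuation multiplies every amplitude in slot $t$ by $10^{-t\ell_f/20}$, whichever path it took. The output is therefore still proportional to $z^T$, and the total loss is
\begin{equation}
\Lambda(T)=p\,\ell_m+C\,\ell_c+T\,\ell_f .
\label{eq:loss}
\end{equation}
The last term is that of a plain fibre with the same delay. Every internal mode undergoes the same pure-loss channel, so the result holds for polarisation and time-bin qubits, multiphoton states, and states entangled with a remote system.

\subsection*{Optimality}

We now bound what any buffer of the form \eqref{eq:model} can do, allowing arbitrary phases and arbitrary passive sections.

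\begin{theorem}\label{th:lower}
Suppose that a buffer with $p$ passes and $M$ modulators covers $[T_0,T_1]$. Then $p\ge2$, and the following hold.
\begin{enumerate}
\item[(a)] For a routing buffer, $N\le(M+1)^{p-1}$.
\item[(b)] If $T_0=0$ and $p\le3$, the same bound holds for every buffer.
\item[(c)] For every buffer, $T_1+1\le(p+2)^M[(p+1)T_0+1]$.
\item[(d)] If the buffer is a chain of $p$ two-port switches joined by passive sections, then $p>\log_2R$. Here each switch may apply any $2\times2$ unitary in each slot.
\end{enumerate}
\end{theorem}

The proof follows the last occupied slot of the field, which is its degree as a polynomial in $z$. For a rational function, the degree is that of the numerator minus that of the denominator. Fix one drive for each $T$. Let $x_i^{(T)}$ be the field entering $G_i$, and let $y_i^{(T)}=G_ix_i^{(T)}$. We drop the superscript when $T$ is fixed.

\begin{lemma}\label{lem}
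All $x_i$ and $y_i$ are polynomials of unit norm and degree at most $T$. If $g_j$ are the coefficients of $G_i$, then
\begin{equation}
(x_i)_t=\sum_{j\ge0}g_j^\dagger\,(y_i)_{t+j}.
\label{eq:adjoint}
\end{equation}
The increments $\delta_i(T)=\deg y_i-\deg x_i$ are non-negative and sum to $T$. Neither $\delta_0$ nor $\delta_p$ depends on $T$.
\end{lemma}

\begin{proof}
No element increases the norm, and the input and output have norm 1. All intermediate fields therefore have norm 1. The operator $1-G_i^\dagger G_i$ is positive and has zero expectation on $x_i$. Hence $x_i=G_i^\dagger y_i$, which is Eq.~\eqref{eq:adjoint}. It follows that $\deg x_i\le\deg y_i$ whenever $y_i$ is a polynomial. Each $K_i$ is unitary slot by slot and so preserves the degree. Working backwards from $y_p=z^T$ gives the degree bounds, and the sum of the increments telescopes to $T$.

The field $y_0$ is fixed, so $\delta_0$ is fixed. For $i=p$, Eq.~\eqref{eq:adjoint} reads $(x_p)_t=g_{T-t}^\dagger$ for $t\le T$. Thus $\delta_p$ is the index of the first nonzero coefficient of $G_p$.
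\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemma~\ref{lem}, only $\delta_1,\dots,\delta_{p-1}$ can vary with $T$. Since $N\ge2$, we have $p\ge2$.

Let $w^{(T)}=(1,w_1,\dots,w_M)$, where $w_j$ is the field leaving modulator $j$. Every field in the circuit is a linear function of the entries of $w^{(T)}$ that lie upstream of it. The coefficients are power series determined by the passive sections, and do not depend on $T$.

(a) For fixed $i$, it follows that the vectors $x_i^{(T)}$ span at most $M+1$ dimensions over the field of formal Laurent series. In a routing buffer $x_i^{(T)}=z^t\xi$ with $\xi$ constant. The rank of a constant matrix is unchanged by enlarging the field, so the vectors $\xi$ span at most $M+1$ dimensions over $\mathbb C$. Now $\delta_i=\deg G_i\xi$, and polynomials of distinct degrees are linearly independent. Each of the $p-1$ variable increments thus takes at most $M+1$ values.

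(b) Since $T=0$ is realised, $\delta_0=\delta_p=0$. Then $y_0$ is a constant vector, and $x_1$ lies in the complex span of $y_0$ and the $M_1$ modulated rails. As in (a), $\delta_1=\deg G_1x_1$ takes at most $M_1+1$ values. This settles $p=2$.

Let $p=3$, and let $g_j$ be the coefficients of $G_3$. Applying the contraction $G_3^\dagger$ to a single late pulse shows that $\sum_j\|g_j\|^2\le1$. At $T=0$, Eq.~\eqref{eq:adjoint} gives $\|g_0\|=1$, so all other $g_j$ vanish. Hence $x_3=z^Tg_0^\dagger$ for every $T$. It follows that $y_2=z^T\xi$, where $\xi$ lies in the span of $g_0^\dagger$ and the $M_3$ modulated rails.

If $h_j$ are the coefficients of $G_2$, Eq.~\eqref{eq:adjoint} now gives
\begin{equation}
\delta_2=\min\{j:h_j^\dagger\xi\ne0\}.
\end{equation}
Vectors $\xi$ with distinct values of this minimum are linearly independent. So $\delta_2$ takes at most $M_3+1$ values, and $N\le(M_1+1)(M_3+1)$.

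(c) Call $T$ \emph{new} if $w^{(T)}$ is not a combination, with rational-function coefficients, of the $w^{(T')}$ with $T_0\le T'<T$. The new times are $T_0=\nu_1<\dots<\nu_J$, with $J\le M+1$. We claim that every $T$ in the window satisfies
\begin{equation}
T\le(p+1)\Delta,\qquad \Delta=\sum_{\nu_j\le T}\nu_j .
\label{eq:claim}
\end{equation}

Let $W_i$ be the part of $w$ consisting of the entry 1 and the outputs of the modulators in the first $i$ layers. Put $d_i=\deg W_i^{(T)}$, so that $d_0=0$. The vector $W_i^{(T)}$ lies in the span of the $W_i^{(\nu_j)}$ with $\nu_j\le T$. Choose a basis among these and write $W_i^{(T)}=\sum_jc_jW_i^{(\nu_j)}$. Apply Cramer's rule to a nonsingular square minor of the basis. Its determinant is a nonzero polynomial, and its column $j$ has degree at most $\nu_j$. Therefore
\begin{equation}
\deg c_j\le d_i+\Delta-\nu_j .
\end{equation}

Let $v$ be the field entering a modulator of layer $i+1$, or the output if $i=p$. It is a fixed linear function of $W_i$, so $v^{(T)}=\sum_jc_jv^{(\nu_j)}$. Since $\deg v^{(\nu_j)}\le\nu_j$, we obtain $\deg v^{(T)}\le d_i+\Delta$. Modulators preserve degree, so $d_{i+1}\le d_i+\Delta$ for $i<p$, and $T\le d_p+\Delta$. This proves Eq.~\eqref{eq:claim}.

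Set $B_j=1+(p+1)(\nu_1+\dots+\nu_j)$. Equation~\eqref{eq:claim} at $T=\nu_{j+1}-1$ gives $\nu_{j+1}\le B_j$, and hence $B_{j+1}\le(p+2)B_j$. At $T=T_1$ it gives $T_1+1\le B_J\le(p+2)^MB_1$, as required.

(d) Take the $K_i$ to be the switches. Lemma~\ref{lem} still applies, and $G_1,\dots,G_{p-1}$ are $2\times2$ matrices. For each of them, let $\nu_i$ be the first $T$ at which $x_i^{(T)}$ is not a rational multiple of $x_i^{(T_0)}$, or $\infty$ if there is none. For $T<\nu_i$ the same rational factor multiplies $x_i$ and $y_i$, so $\delta_i(T)=\delta_i(T_0)$.

If $\nu_i$ is finite, let $X$ have columns $x_i^{(T_0)}$ and $x_i^{(\nu_i)}$, and put $Y=G_iX$. Then $G_i=Y\operatorname{adj}(X)/\det X$. Each term of the numerator is a product of one entry taken at $T_0$ and one taken at $\nu_i$. All entries of $G_i$ thus have degree at most $T_0+\nu_i$, and so $\delta_i(T)\le T_0+\nu_i$. The $\delta_i(T_0)$ are non-negative and sum to $T_0$, which gives
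\begin{equation}
T\le T_0+\sum_{\nu_i\le T}(T_0+\nu_i).
\end{equation}

Relabel the finite $\nu_i$ in increasing order and set $S_j=T_0+\sum_{i\le j}(T_0+\nu_i)$. Taking $T=\nu_{j+1}-1$ gives $\nu_{j+1}\le S_j+1$. The quantity $S_j+T_0+1$ therefore at most doubles at each step. There are at most $p-1$ steps, and $T_1$ is at most the last $S_j$. Hence
\begin{equation}
T_1+T_0+1\le2^{p-1}(2T_0+1),
\end{equation}
which implies $R<2^p$.
\end{proof}

Let $\mathcal M_p(N)$ be the least number of modulators that covers $[0,N-1]$ with at most $p$ passes. A chain of $p$ switches with $q$ ports covers $q^{p-1}$ delays, one base-$q$ digit being set between each pair of switches \cite{Bartolucci}. This matches part (b) up to a constant factor, and Theorem~\ref{th:four} matches part (c). We conclude that
\begin{equation}
\mathcal M_p(N)=
\begin{cases}
\Theta(N), & p=2,\\
\Theta(\sqrt N), & p=3,\\
\Theta(\log N), & \text{fixed }p\ge4.
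\end{cases}
\label{eq:main}
\end{equation}
By part (a), routing needs at least $N^{1/(p-1)}-1$ modulators for every $p$. On the full window, the exponential advantage of interference therefore begins at exactly four passes. Routing through the same lines repeatedly remains polynomial as well, since a sum of at most $p$ delays drawn from $m$ lines takes at most $(m+1)^p$ values.

The window of Theorem~\ref{th:unit} has $R=2^a$. Part (d) shows that the $a+1$ switches of case (i) are the exact minimum for a chain of two-port switches. The coupler depth in Theorem~\ref{th:four} is also nearly optimal. A feedforward circuit of two-port couplers with depth $C$ has at most $2^C$ paths, so it needs $C\ge\log_2N$. For $T_0=0$ our depth is $(2+o(1))\log_2N$, the same to leading order as that of a binary chain.

\subsection*{Calculated performance}

We first bound the effect of imperfect alignment on the chain of Theorem~\ref{th:unit}(i). Its $C$ couplers enclose $C-1$ two-rail sections. A polarisation transformation common to both rails of a section commutes with the ideal components and can be undone at the output, independently of $T$. The remaining error in section $j$ is $e^{i\Phi_j/2}$ on one rail and $e^{-i\Phi_j/2}$ on the other, where $\Phi_j$ is a Hermitian matrix acting on polarisation. We assume that the $\Phi_j$ are constant during one packet, independent, and symmetrically distributed about zero.

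Let $A$ be the resulting polarisation transfer matrix into slot $T$, with the loss \eqref{eq:loss} factored out. It is linear in each error factor, and the mean of factor $j$ is $\mathbb E\cos(\Phi_j/2)$ on both rails. Hence $\mathbb EA$ is the ordered product of these means. Each has norm at most 1 and lies within $\mathbb E\|\Phi_j\|^2/8$ of the identity, so $\|\mathbb EA-1\|\le\sum_j\mathbb E\|\Phi_j\|^2/8$. Jensen's inequality then gives, for every polarisation state $\psi$,
\begin{equation}
\mathbb E\,|\langle\psi|A|\psi\rangle|^2\ge1-\frac14\sum_{j=1}^{C-1}\mathbb E\|\Phi_j\|^2 .
\label{eq:tol}
\end{equation}
For a given error per section, the penalty grows only as $\log L$. If the errors are pure phases, $A$ is a scalar and they add no errors to the retrieved qubit.

Table~\ref{tab} evaluates Eq.~\eqref{eq:loss} with the components of Ref.~\cite{Source}. We take $\ell_m=0.4$~dB and 2.4~dB of fibre loss over 47~$\mu$s. The improved budget projected there leaves 0.6~dB per cycle for the coupler and joints. Each cycle crosses the coupler twice, so we take $\ell_c=0.3$~dB. A slot of 370~ns holds the 320~ns payload and a modulator transition, reported as at most 26.4~ns. Choosing $L=16$ and $q=8$ gives 113 storage times from 5.6 to 47~$\mu$s.

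\begin{table}[t]
\caption{Loss at 47~$\mu$s. The loop entries are eight cycles at 2.5~dB and 1.4~dB, without entry or circulator loss. The cavity entry extrapolates the reported 0.46~dB insertion loss and 0.24~dB per round trip. The last four entries follow from Eq.~\eqref{eq:loss} with 370~ns slots. The two routing chains cover $[0,127]$, and our designs cover $[15,127]$. The multiport chain has switches with 2, 4, 4, 4 and 4 ports.}
\label{tab}
\centering
\begin{tabular}{lccccc}
\toprule
Design & $N$ & $p$ & $M$ & $C$ & Loss (dB)\\
\midrule
Loop, as built \cite{Source} & 8 & 8 & 1 & 16 & 20.0\\
Loop, projected \cite{Source} & 8 & 8 & 1 & 16 & 11.2\\
Kerr cavity \cite{Compagnini} & 46 & -- & -- & -- & 11.5\\
Binary chain & 128 & 8 & 8 & 16 & 10.4\\
Multiport chain & 128 & 5 & 13 & 18 & 9.8\\
Theorem~\ref{th:unit}(ii) & 113 & 2 & 15 & 20 & 9.2\\
Theorem~\ref{th:unit}(i) & 113 & 4 & 5 & 16 & 8.8\\
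\bottomrule
\end{tabular}
\end{table}

Compared with the projected loop, the five-modulator chain has a step about sixteen times finer and 2.4~dB less loss at the longest delay. A root-mean-square error of 0.1~rad in each of its 15 sections would cost less than 0.17~dB by Eq.~\eqref{eq:tol}.

The advantage over the binary chain does not depend on these particular values. A binary chain reaching $qL-1$ has $k+a+1$ switches and $2k+2a+2$ couplers. Theorem~\ref{th:unit}(i) has the same coupler and fibre losses and $k$ fewer passes. It saves exactly $k\ell_m$ at every delay it offers, and gives up only the shortest fraction $1/q$ of the range. With 3~dB lithium niobate modulators, the saving in the example would be 12~dB.

\section*{Discussion}

We have shown that the modulator loss of a fibre buffer need not grow with the number of storage times. Once the payload is spread over $L$ slots, a coarse delay stage provides single-slot resolution with no additional switching stages. The number of modulators then depends only on the ratio between the longest and shortest delays, and Eq.~\eqref{eq:main} gives its optimal order on the full window for every fixed number of passes. The ladders and switches are established components. The new ingredients are the rearrangement in Eq.~\eqref{eq:rule}, the four-pass buffer built from it, and the bounds on interferometric buffers.

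The design has costs that a loop does not have. Its unbalanced interferometers must be held in phase and polarisation, over as much as 5~km of fibre in our example, and Table~\ref{tab} includes no loss for stabilisation hardware. Each inner switch takes $L$ settings per packet and is occupied for $L$ slots, which raises the driver load and limits the packet rate. The header must be read before the first fragment reaches a switch. A loop also remains less lossy for short storage, or when only a few coarse steps are needed.

The benefit is largest when fine steps are needed over a window of moderate ratio $R$. On the full window $[0,N-1]$, Theorem~\ref{th:four} uses fewer modulators than a four-pass multiport chain once $N$ reaches several thousand. For $N=2^{16}$ it uses 78, whereas a chain with 32, 32, 64 and 64 ports uses 188.

Our lower bounds concern buffers that are exact with ideal components and have no feedback through their modulators. Whether a small intrinsic error allows fewer resources is left open. The smallest experimental test is the unit $U_1$, which should produce three storage times from two two-port switches and one switched delay line.

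\end{document}
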